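# Identifiability of causal structure in mixtures of discrete Bayesian networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Data pooled from several unobserved subpopulations follow a mixture of Bayesian networks, each with its own directed acyclic graph. Conditional independence tests cannot in general recover these graphs. We show that for discrete variables and generic parameters the pooled distribution nevertheless determines the number of classes, their distributions, and the Markov equivalence class of every graph. For $r$ graphs of degree at most $\Delta$, we give an algebraic recovery procedure that needs $O(\Delta^2\log r)$ variables. If the in-degrees are at most $k$ and no vertex is adjacent to all others, then $16(k+\log_2r+4)$ variables make the true mixture the unique one with fewest parameters. For a fixed number of states this is optimal up to a constant factor, and it implies that BIC selects the graphs consistently.

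## 1 Introduction

A Bayesian network factors a joint distribution according to a directed acyclic graph (DAG). For generic parameters the distribution determines the DAG up to Markov equivalence, and this fact underlies causal discovery from observational data. Often, however, a sample combines several *classes*, such as cell types or disease subtypes, and class membership is not recorded. Each class has its own mechanisms, and possibly its own DAG. The resulting *mixtures of DAG models* were introduced by Thiesson et al. (1998), who fitted them by a score-based search. Whether the DAGs being sought are determined by the data is the question we address.

The hidden class confounds every pair of variables, so independence tests say little. Saeed et al. (2020) use them to obtain a union of the DAGs, under a compatibility assumption on their orderings. Varıcı et al. (2024) turn to interventions to find the true edges.

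More is known for finite state spaces. Anandkumar et al. (2012) treat undirected mixtures whose union graph has small separators. Gordon et al. (2023) identify the parameters when all classes share one known DAG of bounded degree. The closest result to ours is that of Mazaheri et al. (2023). They recover an unknown DAG of degree $\Delta$, common to $r$ classes, when the number of variables is of order $\Delta^3\log r$. See also Sood and Shah (2026) for recent work on mixtures of exponential families. The union of $r$ unrelated sparse DAGs may be complete, and to our knowledge identifiability has remained open in that case. The number of variables really needed was not known even for a common DAG.

In this paper the DAGs may be equal, similar or unrelated. For $n$ variables with $\kappa$ states and generic parameters, we prove the following, where $C$ is an absolute constant.

| Result | DAGs | Number of variables | Conclusion |
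|---|---|---|---|
| Theorem 2 | degree $\le\Delta$ | $C\Delta^2\log_2 (2r)$ | an explicit procedure recovers the classes |
| Theorem 5 | degree $\le\Delta$ | $C\kappa^2\Delta^2(\log_2 (2r))^2$ | no other $r$ or fewer such networks have the same mixture |
| Theorem 7 | in-degree $\le k$, no vertex adjacent to all others | $16(k+\log_2r+4)$ | every other mixture representation has more parameters |

Our starting point is a method of Allman, Rhodes, Stanghellini and Valtorta (2014), who studied parameters of small known DAGs with a hidden common parent. They condition on observed variables until a model of the kind treated by Kruskal (1977) appears. They solve that model through the eigenvectors of a ratio of slices, and then match the hidden labels across conditionings. When the labels cannot be matched, they find extra solutions.

With many unknown DAGs, there need be no conditioning that makes every class a product distribution. We therefore condition on all variables outside a small *random* set, which makes every class nearly a product. The slices needed for the eigenvector computation are then no longer visible in the data, but we show that they solve a linear system. For the optimal bound in Theorem 7 we add a differential argument. Its one exceptional case, a vertex adjacent to all others, is where the mismatch of labels found by Allman et al. occurs.

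Several tools are borrowed. Random restrictions were used to expose low rank by Raz (2009). The linear system just mentioned computes the centroid of a tensor (Wilson, 2012), and is related to the decomposition method of Garg et al. (2020). Degenerating to the words of a code is a standard device for secant varieties (Draisma, 2008). The differential argument follows the tangency criteria of Chiantini et al. (2014) and Massarenti and Mella (2024).

Section 2 fixes terminology, and Section 3 proves a linear independence lemma used throughout. Section 4 develops the conditioning argument. Section 5 gives the optimal bound, and Section 6 discusses its sharpness and its consequences for model selection.

## 2 Mixtures of DAG models and identifiability of structure

Let $V$ be a set of $n$ vertices, each carrying a variable with $\kappa\ge2$ states. For $A\subseteq V$, let $\mathcal R_A$ be the space of real functions of the variables in $A$. Thus $\mathcal R_{A\sqcup B}=\mathcal R_A\otimes\mathcal R_B$.

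A mixture on a list of DAGs $\mathbf G=(G_1,\dots,G_r)$ is
$$P=\sum_{i=1}^rP_i,\qquad P_i(x)=\pi_i\prod_{v\in V}\theta_{i,v}(x_v\mid x_{\operatorname{pa}_i(v)}),$$
where the $\theta_{i,v}$ are conditional probability tables and $\pi_i\ge0$. We call the weighted terms $P_i$ the *classes*. It is convenient not to require $\sum\pi_i=1$. This is harmless, since all our conditions are unchanged by a common rescaling of the weights. The numbers of parameters of a class and of the mixture are
$$d(G)=1+\sum_{v\in V}(\kappa-1)\kappa^{|\operatorname{pa}(v)|},\qquad d(\mathbf G)=\sum_i d(G_i).$$
On positive parameters, the parameterization of a single class is a smooth embedding, since its tables are its conditional probabilities.

A statement holds *generically* if it holds outside a proper algebraic subset of the parameter space. Generically each $P_i$ is faithful to $G_i$ (Meek, 1995), and so determines $G_i$ up to Markov equivalence. Recovering the classes therefore recovers the causal structures as well.

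The *degree* of a DAG is the largest number of edges at a vertex. Its *moral graph* joins two vertices when they occur together in some table. If the DAG has degree at most $\Delta\ge1$, its moral graph has degree at most $\Delta^2$.

**Definition.** A *rival* is any representation $P=\sum_{j=1}^sQ_j$ as a mixture on a list $\mathbf G'=(G'_1,\dots,G'_s)$. Its parameters need not be generic or positive. It *agrees* with the given mixture if $s=r$ and, after renumbering, $Q_i=P_i$ and $G_i'$ is Markov equivalent to $G_i$ for every $i$.

Since one complete DAG represents every distribution, rivals must be restricted somehow. We consider the two natural restrictions. The first bounds their degree and number of classes, and the second bounds their number of parameters.

## 3 Linear independence of the classes

Let $\mathcal L_h(A)\subseteq\mathcal R_A$ be the span of the functions that depend on at most $h$ variables.

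Fix a state $x$ of all the variables. Let $p_{i,v}\in\mathcal R_{\{v\}}$ be the product of those tables of $P_i$ that involve $v$, viewed as a function of the state of $v$, with the other variables held at $x$. Put
$$p_{i,A}=\bigotimes_{v\in A}p_{i,v},\qquad K_i(A)=p_{i,A}\,\mathcal L_h(A).$$
For positive parameters,
$$K_i(A)=\sum_{E\subseteq A,\ |E|\le h}\mathcal R_E\otimes p_{i,A\setminus E}.\tag{1}$$
We call subspaces *independent* if their sum is direct.

**Lemma 1.** *Suppose there are $r$ words of length $a$ on $\kappa$ letters with pairwise Hamming distances greater than $2h$. Then, for any DAGs and generic parameters:*

1. *the spaces $K_1(A),\dots,K_r(A)$ are independent, for every $x$ and every $A$ of size $a$;*
2. *if $a=n$, the spaces $P_1\mathcal L_h(V),\dots,P_r\mathcal L_h(V)$ are independent.*

*Proof.* For positive parameters, each of these spaces has a basis that is polynomial in the parameters, obtained from a fixed basis of $\mathcal L_h$. Independence is thus the non-vanishing of a minor, and it suffices to exhibit one positive choice at which it holds.

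Choose tables that ignore the parents. The $p_{i,v}$ can then be any positive vectors, up to scale, and $P_i$ is proportional to $p_{i,V}$. So both claims concern spaces of the form (1).

The right side of (1) makes sense for any nonzero vectors $p_{i,v}$. Its dimension is constant and it varies continuously, because a change of these vectors is effected by invertible linear maps on the individual factors. Let $c_1,\dots,c_r$ be the given words, and let $p_{i,v}$ tend to the point mass at $c_i(v)$. Then (1) tends to the space of functions supported within distance $h$ of $c_i$. These Hamming balls are disjoint, so the limiting spaces are independent. The same is therefore true for nearby positive vectors. ∎

The words can be chosen greedily whenever
$$(r-1)\sum_{l\le2h}\binom al(q-1)^l<q^a\quad\text{for some integer } 2\le q\le\kappa.\tag{2}$$
Since $\sum_{l\le a/4}\binom al\le2^{0.82a}$, inequality (2) holds with $q=2$ if $h\le a/8$ and $r\le2^{a/6}$.

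## 4 Identification by conditioning

Throughout this section the DAGs have degree at most $\Delta$. For an integer $b\ge\log_2r+4$, specified in each proof, set
$$h=4b,\qquad a=32b,\qquad m=128b=4a.$$
We assume the following generic conditions:

- all parameters are positive, and Lemma 1(1) holds;
- for each $x$, the numbers $P_1(x),\dots,P_r(x)$ are distinct;
- for each $x$ and $v$, no two of $p_{1,v},\dots,p_{r,v}$ are proportional.

Tables that ignore the parents show that the last two conditions are indeed generic.

Given a state $x$ and a set $S\subseteq V$, the *slice* $P^S\in\mathcal R_S$ is obtained by holding the variables outside $S$ at $x$. Up to normalization, it is a conditional distribution. A vertex $v\in S$ is *isolated* for a class if it has no neighbor in $S$ in the moral graph of that class. In that case $p_{i,v}$ is a tensor factor of $P_i^S$. So if all but at most $h$ vertices of $S$ are isolated for class $i$, then by (1)
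$$P_i^S\in K_i(A)\otimes\mathcal R_{S\setminus A}\quad\text{for every }A\subseteq S.\tag{3}$$

### 4.1 An explicit procedure

**Theorem 2.** *There is an absolute constant $C$ such that, if $n\ge C\Delta^2\log_2(2r)$, then for generic parameters the classes $P_1,\dots,P_r$ can be recovered from $P$ without knowledge of the DAGs. Hence so can the weights and the Markov equivalence classes.*

*More specifically, for fixed $\kappa$ and $\Delta$, a randomized procedure produces the moral graph of each $G_i$, and a factorization of each $P_i$, with error probability at most $2^{-n}$. The numbers of exact values of $P$, arithmetic operations and eigenvalue computations that it uses are polynomial in $n$ and $r$.*

The proof rests on two lemmas. The first says that a random slice is nearly a product.

**Lemma 3.** *Suppose $n\ge701\Delta^2m$. Let $S$ consist of a given vertex $w$ and $m-1$ others chosen uniformly at random.*

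1. *For any graph on $V$ of degree at most $\Delta^2$, the probability that more than $2b$ vertices of $S$ have a neighbor in $S$ is at most $2\cdot2^{-b}$.*
2. *For any $Y\subseteq V$ with $|Y|\le n/1400$, the probability that $|S\cap Y|>2b$ is at most $2^{-b}$.*

*Proof.* Draw the $m-1$ vertices in turn. Given the past, a draw is adjacent to $w$ or to an earlier draw with probability at most $m\Delta^2/(n-m)\le1/700$. The probability that this happens at least $b$ times is at most
$$\binom mb700^{-b}\le(128e/700)^b\le2^{-b}.$$
The same bound holds with the draws read in reverse order. If more than $2b$ vertices have a neighbor in $S$, then at least $2b$ draws do, and so one of these two events occurs. This proves (1). For (2), each draw lies in $Y$ with conditional probability at most $1/700$, and the same estimate applies. ∎

For $A\subseteq S$, let $\operatorname{End}(\mathcal R_A)P^S$ be the space of tensors obtained by applying a linear map to the $A$-indices of $P^S$. Define
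$$\mathcal E=\bigcap_{A\subseteq S,\ |A|=a}\operatorname{End}(\mathcal R_A)P^S .$$
This space is computed from $P^S$ by linear algebra.

**Lemma 4.** *Suppose $|S|=m$, and that for each class all but at most $h$ vertices of $S$ are isolated. Then $\mathcal E$ is the span of $P_1^S,\dots,P_r^S$, and these tensors can be found from $\mathcal E$ by simultaneous diagonalization.*

*Proof.* Given $A$, take a linear map that is the identity on $K_i(A)$ and zero on the other $K_l(A)$. By (3) it sends $P^S$ to $P_i^S$. Thus $P_i^S\in\mathcal E$.

Conversely, let $R\in\mathcal E$, and write $R=\alpha_AP^S$ for each $A$. Given $A$ and $A'$, choose $B\subseteq S$ of size $a$ disjoint from both. Then
$$\sum_i\alpha_AP_i^S=\sum_i\alpha_{A'}P_i^S,$$
and the $i$th term on each side lies in $K_i(B)\otimes\mathcal R_{S\setminus B}$. These spaces are independent, so $R_i=\alpha_AP_i^S$ does not depend on $A$.

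Now take disjoint $A,A'$ consisting of vertices isolated for class $i$, so that $P_i^S=p_{i,A}\otimes p_{i,A'}\otimes Z$ for some nonzero $Z$. Then
$$R_i=(\alpha_Ap_{i,A})\otimes p_{i,A'}\otimes Z=p_{i,A}\otimes(\alpha_{A'}p_{i,A'})\otimes Z.$$
This forces $R_i$ to be a multiple of $P_i^S$, and the first claim follows.

For the second claim, fix $A$ and view tensors as matrices with rows indexed by the states of $A$. Let $U_i\subseteq K_i(A)$ be the column space of $P_i^S$. Since $P_i^S$ is obtained from $P^S$ by a map acting on a set disjoint from $A$, the space $U_i$ lies in the column space $U$ of $P^S$. Hence $U=\bigoplus_i U_i$.

For $R=\sum\lambda_iP_i^S$, the unique operator $\alpha$ on $U$ with $\alpha P^S=R$ acts on $U_i$ as the scalar $\lambda_i$. As $R$ runs through a basis of $\mathcal E$, the common eigenspaces of these operators are exactly the $U_i$. Projecting the columns of $P^S$ onto $U_i$ gives $P_i^S$. ∎

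**Remark.** The operator $\alpha$ is the ratio of slices in the proof of Theorem 3 of Allman et al. (2014). There the reweighted mixtures $\sum\lambda_iP_i$ come from conditioning on a variable that depends on the class alone. We have no such variable, and $\mathcal E$ takes its place.

*Proof of Theorem 2.* Take $b=\lceil\log_2r\rceil+4$, and $C$ large enough that $n\ge701\Delta^2m$.

Let $x$ and $x'$ differ only at $w$, and choose $S\ni w$ at random. By Lemma 3, the hypothesis of Lemma 4 holds with probability at least $1-2r2^{-b}\ge7/8$. When it does, we obtain the unordered set of pairs
$$\{(P_i(x),P_i(x')):1\le i\le r\}.$$
The answer given by the majority of all sets $S\ni w$ is therefore correct.

Label the classes arbitrarily at one state $x^0$. Since the values $P_i(x)$ are distinct, these pairs carry a labeling at $x$ to the labeling at $x'$. Any state is reached from $x^0$ by changing one variable at a time, so all the $P_i$ are determined.

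It remains to count operations. A slice has $\kappa^m$ entries and $S$ has fewer than $2^m$ subsets. Both numbers are polynomial in $r$. Each majority vote can be replaced by polynomially many random trials.

Two vertices are adjacent in the moral graph of $G_i$ exactly when $P_i$ has an odds ratio different from $1$ between them, with the other variables held at $x^0$. Indeed, these ratios equal $1$ for non-adjacent vertices. For adjacent vertices they are generically different from $1$, as one sees by varying a single table that contains both. So the moral graphs are found from $O(n^2)$ states.

Finally, number the vertices and write
$$P_i(x)=P_i(x^0)\prod_{v=1}^n\frac{P_i(x_1,\dots,x_v,x^0_{v+1},\dots,x^0_n)}{P_i(x_1,\dots,x_{v-1},x^0_{v},\dots,x^0_n)}.$$
The $v$th ratio depends only on $v$ and its moral neighbors. It can thus be tabulated from states that differ from $x^0$ only at those vertices, of which there are at most $\Delta^2+1$. ∎

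The procedure uses $r$ only to choose $b$, so an upper bound on the number of classes is enough.

### 4.2 Rivals with arbitrary parameters

Theorem 2 shows that different generic mixtures have different distributions. It does not exclude a rival with specially tuned parameters, perhaps on DAGs with more edges. One more logarithmic factor does.

**Theorem 5.** *There is an absolute constant $C$ such that, if $n\ge C\kappa^2\Delta^2(\log_2(2r))^2$, then the following holds for generic parameters. Every rival with $s\le r$ classes and DAGs of degree at most $\Delta$ has $s=r$ and, after renumbering, $Q_i=P_i$ for all $i$.*

We need a form of Kruskal's theorem that tolerates extra terms. It follows from the splitting theorem of Lovitz and Petrov (2023), which we use in this form. Consider a family of at least two nonzero tensors $u_e\otimes v_e\otimes w_e$, whose three families of factors span spaces of dimensions $d_1,d_2,d_3$. If the tensors span a space of dimension at most $d_1+d_2+d_3-3$, then the family can be divided into two nonempty parts with independent spans.

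**Lemma 6.** *Let $T=\sum_{i=1}^tu_i\otimes v_i\otimes w_i$, where each of the three families of factors is linearly independent. If $T$ is also a sum of $t'$ nonzero rank-one tensors, then at least $3t-2t'$ of these are terms of the first sum.*

*Proof.* The terms of the first sum and the negatives of those of the second add to zero. Divide them into minimal nonempty subfamilies that add to zero. Consider one, with $\tau$ terms from the first sum and $\tau'$ from the second.

By minimality it cannot be divided into parts with independent spans. Its span has dimension at most $\tau+\tau'-1$, and each $d_l\ge\tau$. Hence $\tau+\tau'-1>3\tau-3$, that is, $\tau'\ge2\tau-1$.

It follows that $3\tau-2\tau'\le0$ unless $\tau=\tau'=1$. In that case $3\tau-2\tau'=1$ and the two terms coincide. Summing over the subfamilies gives the claim. ∎

*Proof of Theorem 5.* Take $b=\lceil100\log_2(2r)\rceil$, and $C$ large enough that $n\ge13\kappa^2\Delta^2m^2$. Then Lemma 3 applies.

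Fix a state $x$, and define vectors $q_{j,v}$ for the rival just as the $p_{i,v}$ were defined. Say that $Q_j$ *follows* $P_i$ if $q_{j,v}$ is a nonzero multiple of $p_{i,v}$ for all but at most $n/1400$ vertices. By our generic conditions, each $Q_j$ follows at most one class.

For $S$ as in Lemma 3, the following holds with probability at least $1-5r2^{-b}$:

> $(\ast)$ For every $i$ and every $A\subseteq S$, the slices of $P_i$ and of all its followers lie in $K_i(A)\otimes\mathcal R_{S\setminus A}$.

Indeed, by that lemma we may assume that each of these networks has at most $2b$ non-isolated vertices in $S$. We may also assume that each follower has at most $2b$ vertices in $S$ at which $q_{j,v}$ is not a multiple of $p_{i,v}$. Since $4b=h$, equation (1) gives $(\ast)$.

*Every class has a follower.* Let $I$ index the true classes without followers, and $J$ the rival classes that follow none. Since $s\le r$, we have $|J|\le|I|$. Put $N=|I|$ and suppose $N>0$. Choose $S$ uniformly among sets of size $m$, and divide it at random into sets $A,B_1,B_2,B_3$ of size $a$. The estimate for $(\ast)$ still holds, by conditioning on the first vertex drawn.

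For a class indexed by $I$ or $J$, let $\nu$ be the largest size of a matching in its moral graph restricted to $S$. Call the class *simple* if $\nu=0$. Its slice is then a multiple of $p_{i,S}$, or of $q_{j,S}$. In general its slice is a sum of at most $\kappa^{2\nu}$ product tensors, one for each state of the matched vertices, because those vertices cover all edges within $S$.

The moral graph has at most $n\Delta^2/2$ edges, so
$$\Pr(\nu\ge l)\le\lambda^l/l!,\qquad\lambda=\Delta^2m^2/(2n)\le1/(26\kappa^2).$$
Let $\Xi$ be the sum of $\kappa^{2\nu}$ over the non-simple classes indexed by $I$ or $J$. Its expectation is at most $2N(e^{1/26}-1)<2N/25$. Thus $\Xi\ge N/6$ with probability at most $12/25$.

Put $B=B_1\cup B_2\cup B_3$. For $i\in I$ and $j\in J$, the probability that $q_{j,v}$ is a nonzero multiple of $p_{i,v}$ for every $v\in B$ is at most
$$(1-1/1400)^{3a}\le(2r)^{-9}.$$
Since $5r2^{-b}+12/25+r^2(2r)^{-9}<1$, we can fix a choice for which $(\ast)$ holds, $\Xi<N/6$, and no pair $(i,j)\in I\times J$ has this property.

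By Lemma 1, there is a linear form on $\mathcal R_A$ that takes the value $1$ at $p_{i,A}$ for each simple $i\in I$, and vanishes on $K_i(A)$ for every other $i$. Apply it to the equation $\sum P_i^S=\sum Q_j^S$.

On the left there remain $t\ge N-\Xi$ nonzero multiples of tensors $p_{i,B_1}\otimes p_{i,B_2}\otimes p_{i,B_3}$. Each of their three families of factors is independent, again by Lemma 1. On the right all followers vanish, by $(\ast)$. What remains is a sum of $t'\le N+\Xi$ nonzero rank-one tensors, at most $\Xi$ of which come from non-simple classes.

By Lemma 6, at least $3t-2t'\ge N-5\Xi>\Xi$ terms on the right are also terms on the left. One of them comes from a simple class $j\in J$. So $q_{j,B}$ is a nonzero multiple of $p_{i,B}$ for some $i\in I$, contrary to our choice. Hence $N=0$.

*The labels match.* We now know that $s=r$, and that at each state $x$ there is a permutation $j_x$ such that $Q_{j_x(i)}$ follows $P_i$. Let $x'$ differ from $x$ only at $w$, and choose $S\ni w$ satisfying $(\ast)$. The independence of the $K_i(A)$ gives $Q_{j_x(i)}^S=P_i^S$. In particular, $Q_{j_x(i)}$ and $P_i$ agree at both $x$ and $x'$.

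The same argument at $x'$ shows that $Q_{j_{x'}(i)}(x')=P_i(x')$. As the values $P_i(x')$ are distinct, $j_x=j_{x'}$. Thus $j_x$ does not depend on $x$, and the theorem follows. ∎

## 5 Mixtures with the fewest parameters

We now drop the bound on out-degrees. Rivals may have any number of classes and any DAGs.

**Theorem 7.** *Suppose each $G_i$ has in-degree at most $k$ and has no vertex adjacent to all others. If*
$$n\ge16(k+\log_2r+4),$$
*then for generic parameters every rival with $d(\mathbf G')\le d(\mathbf G)$ agrees with the true mixture.*

*More specifically, let $n$ be arbitrary, let $h\ge2k+2$, and suppose there are $r$ words of length $n$ with pairwise distances greater than $2h$. Then the same conclusion holds for all such rivals whose in-degrees are less than $h$.*

We first describe the tangent space of one class $P_i$ with positive parameters. Let $\mathcal F_v$ be the space of functions of $(x_v,x_{\operatorname{pa}(v)})$ with conditional mean zero given $x_{\operatorname{pa}(v)}$. Moving the table $\theta_v$ with velocity $f\theta_v$, where $f\in\mathcal F_v$, moves $P_i$ with velocity $P_if$. The tangent space is therefore $P_i\mathcal F$, where
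$$\mathcal F=\mathbb R\oplus\bigoplus_v\mathcal F_v\subseteq\mathcal L_{k+1}(V).$$

**Lemma 8.** *Consider a single network with positive parameters, and let $g_v\in\mathcal F_v$ for each $v$. Suppose that*
$$f\sum_{v\ne w}g_v\in\mathcal F\quad\text{for every }w\in V\text{ and }f\in\mathcal F_w.$$
*If some $g_v$ is nonzero, then some vertex of the DAG is adjacent to all others.*

*Proof.* Number the vertices in a topological order. Let $\mathcal D_v$ be the space of functions of $x_1,\dots,x_v$ with conditional mean zero given $x_1,\dots,x_{v-1}$. Then $\mathcal R_V=\mathbb R\oplus\bigoplus_v\mathcal D_v$ and $\mathcal F_v\subseteq\mathcal D_v$. So the $\mathcal D_v$-component of any element of $\mathcal F$ lies in $\mathcal F_v$.

Let $u$ be the last vertex with $g_u\ne0$. Given $w\ne u$, choose $f\in\mathcal F_w$ with no zero values. It takes both signs as $x_w$ varies, whatever the states of the other variables.

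If $w>u$, put $g=\sum_{v\le u}g_v$. Then $fg$ lies in $\mathcal D_w$, and hence in $\mathcal F_w$. So $g$ depends only on $w$ and its parents. But $g$ does depend on $x_u$, since $g_u$ does and the other terms do not. Thus $u$ is a parent of $w$.

If $w<u$, the $\mathcal D_u$-component of $f\sum_{v\ne w}g_v$ is $fg_u$, which therefore lies in $\mathcal F_u$. Were $w$ not a parent of $u$, neither $g_u$ nor $fg_u$ would depend on $x_w$. This is impossible, since $g_u\ne0$ and $f$ changes sign with $x_w$. Thus $w$ is a parent of $u$. ∎

*Proof of Theorem 7.* We prove the second statement first. Write $\mathcal L=\mathcal L_h(V)$, and let $\phi,\phi'$ be the parameterizations for $\mathbf G,\mathbf G'$. By Lemma 1, the spaces $P_i\mathcal L$ are generically independent. In particular $\phi$ is then an immersion, whose tangent space $W$ is the direct sum of the tangent spaces of the classes.

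There are finitely many lists $\mathbf G'$ with $d(\mathbf G')\le d(\mathbf G)$, so we may fix one. The parameters $\omega$ that admit a disagreeing rival on $\mathbf G'$ form a semialgebraic set. It suffices to show that this set has empty interior.

Suppose it does not. Semialgebraic families have semialgebraic selections, and these are smooth on a dense open set (Bochnak et al., 1998). So on some open set $U$ of positive generic parameters there is a smooth map $\psi$ with $\phi=\phi'\circ\psi$, such that $\psi(\omega)$ is always a disagreeing rival.

Since $\phi$ is an immersion, so is $\psi$. Hence $d(\mathbf G')=d(\mathbf G)$, and after shrinking $U$, the map $\psi$ is a diffeomorphism onto an open set. The rival parameters in that set are positive, and the differentials of $\phi$ and $\phi'$ have the same image $W$.

*Each rival class is a linear combination of true classes.* Fix $\omega\in U$ and an index $j$. Multiply the weight of $Q_j$ by $1+\tau$, and pull this curve back by $\psi$. Rescaling a weight does not change the image of the differential of $\phi'$, so $W$ is constant along the curve. With dots for derivatives at $\tau=0$, we have $\sum_i\dot P_i=Q_j$.

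Fix a true class $P_i$, and write $\dot\pi_i=g_0\pi_i$ and $\dot\theta_v=g_v\theta_v$, with $g_v\in\mathcal F_v$. Let $w\in V$ and $f\in\mathcal F_w$, and let $\eta=f\theta_w$ be taken at $\tau=0$. The rows of $\eta$ sum to zero, so
$$\pi_i(\tau)\,\eta\prod_{v\ne w}\theta_v(\tau)\in W\quad\text{for all small }\tau.$$
Differentiating gives
$$P_if\Big(g_0+\sum_{v\ne w}g_v\Big)\in W.$$
This function also lies in $P_i\mathcal L$, because $h\ge2k+2$. By independence, $W\cap P_i\mathcal L=P_i\mathcal F$. Lemma 8 now shows that all $g_v$ vanish, so $\dot P_i$ is a multiple of $P_i$. Hence
$$Q_j=\sum_ic_{ij}P_i\tag{4}$$
throughout $U$. The coefficients are smooth, since the $P_i$ are linearly independent.

*Only one true class occurs in (4).* Suppose $c_{ij}$ and $c_{lj}$ are both nonzero at some point, with $i\ne l$. Move one table of $P_i$ so that $\dot P_i=P_if$ with $f$ non-constant, and keep the other true classes fixed. The rival has positive parameters and in-degrees less than $h$, so $\dot Q_j=Q_jg$ for some $g\in\mathcal L$. Differentiating (4) gives
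$$\sum_ec_{ej}P_e\,g=c_{ij}P_if+\sum_e\dot c_{ej}P_e.$$
The components in $P_l\mathcal L$ show that $g$ is constant. Those in $P_i\mathcal L$ then show that $f$ is constant, a contradiction.

*The rival agrees.* After shrinking $U$, each $Q_j$ is a multiple of a fixed class $P_{i(j)}$. Every true class occurs, since $\sum Q_j=\sum P_i$ and the $P_i$ are independent. The tables of $P_{i(j)}$ range over an open set and are smooth functions of the normalized $Q_j$. Therefore $d(G'_j)\ge d(G_{i(j)})$.

As the total numbers of parameters are equal, $j\mapsto i(j)$ is a bijection, and so $Q_j=P_{i(j)}$. Because $\psi$ is a diffeomorphism, at almost every point of $U$ this class is faithful to both $G'_j$ and $G_{i(j)}$. These DAGs are thus Markov equivalent. The rival agrees with the true mixture, contrary to the choice of $\psi$.

To deduce the first statement, take $h=\lfloor n/8\rfloor$. Then $h\ge2k+2$, and the required words exist by (2). If a rival with $d(\mathbf G')\le d(\mathbf G)$ has a vertex of in-degree $t$, then
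$$(\kappa-1)\kappa^t<d(\mathbf G)\le2rn(\kappa-1)\kappa^k,$$
so $t<k+1+\log_2r+\log_2n$. Since $n\ge64$, we have $\log_2n\le2+n/16$. Hence
$$t<(k+\log_2r+4)+\frac n{16}-1\le\frac n8-1\le h.$$
The second statement therefore covers every such rival. ∎

## 6 Sharpness and model selection

The number of variables in Theorem 7 cannot be reduced by more than a constant factor, for fixed $\kappa$. If each $G_i$ has a vertex of in-degree $k$, then $d(\mathbf G)>r\kappa^k$, whereas a single complete DAG has $\kappa^n$ parameters. So the conclusion fails, for $r\ge2$, unless $n>k+\log_\kappa r$.

When rivals are also required to have in-degree at most $k$, the second part of the theorem is sharper. For fixed $k$, inequality (2) with $q=\kappa$ shows that $(1+o(1))\log_\kappa r$ variables suffice, which is asymptotically optimal. For two classes, $4k+5$ variables suffice.

The hypothesis on adjacency cannot simply be dropped. Let every $G_i$ be the star in which vertex $1$ is the parent of all others. For any permutations $\sigma_1,\dots,\sigma_\kappa$ of the classes, the functions
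$$Q_i(x)=P_{\sigma_{x_1}(i)}(x)$$
factor according to the same star and sum to $P$. Generically this gives $(r!)^{\kappa-1}$ different sets of classes, however large $n$ is. For $n=4$ and $r=\kappa=2$ this is model 4-3e of Allman et al. (2014), who show that the alternatives can give causal effects of opposite signs. Theorem 7 shows that, with enough variables, generic ambiguity of this kind requires a vertex adjacent to all others.

Theorem 7 also justifies selecting mixtures of DAG models by a penalized likelihood. Given $M$ independent observations, the BIC score of a list $\mathbf G'$ is its maximal log-likelihood minus $\tfrac12d(\mathbf G')\log M$.

**Proposition 9.** *Assume the hypotheses of the first statement of Theorem 7, and let the parameters be generic. With probability tending to $1$ as $M\to\infty$, every list of DAGs that maximizes the BIC score has length $r$ and consists of DAGs Markov equivalent to $G_1,\dots,G_r$, up to order.*

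*Proof.* We follow the usual argument (Haughton, 1988). No model has a larger maximal log-likelihood than the unrestricted multinomial model. Any model containing $P$ comes within $O_p(1)$ of that value. So with probability tending to $1$, the list $\mathbf G$ outscores all lists with more parameters simultaneously.

Finitely many lists remain. By Theorem 7, those not of the stated form do not contain $P$. Their sets of distributions are compact, so their Kullback–Leibler divergence from $P$ is bounded away from zero. They therefore lose an amount of order $M$ in log-likelihood, which exceeds any difference in penalties. ∎

## 7 Conclusion

For discrete variables and generic parameters, pooling sparse causal models loses no structural information once there are logarithmically many variables in the number of classes. The pooled distribution determines each class, and hence everything that could have been learned about its DAG had the class labels been recorded.

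Three questions remain. First, the procedure of Theorem 2 reads exact probabilities of complete states, and its constants are large. It gives no polynomial bound on sample size, and methods based on low-order marginals may be preferable when the DAG is shared. Second, we do not know whether the square on the logarithm in Theorem 5 is needed. Third, our genericity allows the tables of different classes to vary independently. Classes that share most of their mechanisms, as in mixtures of interventions on a few variables, need a separate analysis.
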